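\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the ACC for LCT-polytopes]{A short proof of the ACC for log canonical threshold polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the ascending chain condition for log canonical threshold polytopes, a theorem of Han, Li and Qi, directly from the ACC for log canonical thresholds.
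\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

We work over $\Cc$. Given a log canonical (lc) pair $(X,\Delta)$ and effective $\Rr$-Cartier divisors $D_1,\ldots,D_s$ on $X$, called testing divisors, the associated \emph{LCT-polytope} is
\[
P(X,\Delta;D_1,\ldots,D_s):=\Big\{t\in\Rr^s_{\ge0}\ \Big|\ \big(X,\Delta+\sum_{j=1}^s t_jD_j\big)\text{ is lc}\Big\}.
\]
For $s=1$ this is an interval, whose right endpoint is the log canonical threshold $\lct(X,\Delta;D_1)$. Shokurov conjectured that these thresholds satisfy the ascending chain condition (ACC) once the dimension is fixed and the coefficients are taken from a set with the descending chain condition (DCC). This was proved by de~Fernex, Ein and Musta\c{t}\u{a} for smooth varieties \cite{dFEM10}, and by Hacon, McKernan and Xu in general \cite{HMX14}.

\medskip

The purpose of this paper is to give a short proof of the corresponding statement for polytopes, which is \cite[Theorem 1.1]{HLQ21}.

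\begin{theorem}[ACC for LCT-polytopes]\label{thm: main}
Fix positive integers $n,s$ and a DCC set $\Ii\subseteq\Rr_{\ge0}$. Denote by $\Ss$ the collection of tuples $(X,\Delta;D_1,\ldots,D_s)$ such that
\begin{enumerate}
\item $(X,\Delta)$ is an lc pair with $X$ normal of dimension $n$,
\item each $D_j$ is an $\Rr$-Cartier divisor on $X$, and
\item $\Delta,D_1,\ldots,D_s$ have coefficients in $\Ii$.
\end{enumerate}
Then every increasing sequence of LCT-polytopes of members of $\Ss$ is eventually constant.
\end{theorem}

Libgober and Musta\c{t}\u{a}, who introduced LCT-polytopes, treated smooth varieties by means of generic limits \cite{LM11}. The only earlier proof of the general case known to us is that of Han, Li and Qi \cite{HLQ21}. It passes through a global ACC theorem for divisors whose coefficients are linear functions. That theorem is obtained by induction on the dimension from \cite{HMX14}, adjunction, a two ray game and Birkar's boundedness of Fano varieties \cite{Bir21}. It is then combined with a detailed study of the facets of the polytopes.

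\medskip

The proof below uses only the ACC for log canonical thresholds in the same dimension $n$ and two standard birational modifications. The obstacle to such a deduction, pointed out in \cite[\S1]{HLQ21}, is that the polytopes might keep changing in smaller and smaller neighborhoods of a single point. We remove it by shrinking the varieties, which makes the polytopes conical on a neighborhood of fixed size. This rests on the following result.

\begin{theorem}[Lc places of nearby pairs]\label{thm: places}
Fix a positive integer $n$ and a DCC set $\Gamma\subseteq\Rr_{\ge0}$. There is a number $\delta\in(0,1)$ with the following property. Assume that
\begin{itemize}
\item $X$ is a quasi-projective $\Qq$-factorial klt variety of dimension $n$,
\item $B$ is an $\Rr$-divisor on $X$ with coefficients in $\Gamma$, and
\item $(X,B')$ is an lc pair with $B'\ge(1-\delta)B$.
\end{itemize}
Then
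\begin{enumerate}
\item $(X,B)$ is lc, and
\item every lc place of $(X,B')$ whose center contains an lc center of $(X,B)$ is an lc place of $(X,B)$.
\end{enumerate}
\end{theorem}

Note that the coefficients of $B'$ need not lie in any DCC set. Part (1) is a well-known reformulation of the ACC for log canonical thresholds. Part (2) is a local analogue of \cite[Lemma 6.1]{HMX14}, which concerns numerically trivial klt pairs. The device in its proof, extracting a divisor and then raising the other coefficients by the ACC, is borrowed from there; see also \cite[\S2]{Bir19}. From \cite[\S5]{HLQ21} we keep two ideas: localizing at a point where the polytopes fail to stabilize, and slicing by hyperplanes on which one coordinate is constant. No result of \cite{HLQ21} is used.

\medskip

Section \ref{sec: sketch} outlines the argument for two testing divisors. Section \ref{sec: preliminaries} states the results we quote and reduces to $\Qq$-factorial klt varieties. We prove Theorem \ref{thm: places} in Section \ref{sec: places} and Theorem \ref{thm: main} in Section \ref{sec: proofs}.

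\section{The main ideas in the proof}\label{sec: sketch}

This section is motivation only and is not used later.

Take $s=2$, and suppose that the polygons $P_i=P(X_i,\Delta_i;D_{i,1},D_{i,2})$ share a vertex $\tau=(\tau_1,\tau_2)$. Suppose also that the edge of $P_i$ leaving $\tau$ to the right has slope $-\mu_i$, where $\mu_1>\mu_2>\cdots>0$. If all these edges reached a fixed line $t_1=\tau_1+\epsilon$, then
\[
\lct(X_i,\Delta_i+(\tau_1+\epsilon)D_{i,1};D_{i,2})=\tau_2-\mu_i\epsilon
\]
would be strictly increasing, against \cite{HMX14}. So the only difficulty is that the edges may become arbitrarily short.

\medskip

An edge stops at a point $u$ because some divisor $E$ over $X_i$ is an lc place for the parameter $u$ but not for the parameter $\tau$. When $u$ is close to $\tau$, Theorem \ref{thm: places} says that the center of $E$ contains no lc center for the parameter $\tau$. Deleting the center of $E$ from $X_i$ therefore leaves $P_i$ unchanged near $\tau$ and removes the obstruction at $u$. After finitely many deletions the edge reaches the line $t_1=\tau_1+\epsilon$, with $\epsilon$ independent of $i$.

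\medskip

For arbitrary $s$, the line is replaced by the boundary of a small cube centered at $\tau$, whose faces are handled by induction.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Log canonical thresholds and LCT-polytopes}

Our terminology for singularities of pairs is that of \cite{KM98}. For a prime divisor $E$ over $X$, we write $c_X(E)$ for its center, a closed subvariety of $X$, and $A(E,X,B)$ for its log discrepancy. If $(X,B)$ is lc and $A(E,X,B)=0$, then $E$ is an \emph{lc place} and $c_X(E)$ is an \emph{lc center} of $(X,B)$.

\begin{theorem}[{\cite[Theorem 1.1]{HMX14}}]\label{thm: HMX}
Let $I\subseteq[0,1]$ and $J\subseteq\Rr_{>0}$ be DCC sets. The numbers $\lct(Y,S;M)$, where $(Y,S)$ is an lc pair of dimension $n$ with coefficients in $I$ and $M\neq0$ is an $\Rr$-Cartier divisor with coefficients in $J$, form an ACC set.
\end{theorem}

From now on $n,s,\Ii,\Ss$ are as in Theorem \ref{thm: main}. Enlarging $\Ii$, we assume that $0,1\in\Ii$. Testing divisors are allowed to be zero, so an LCT-polytope may be unbounded, and $\Ss$ is closed under restriction to nonempty open subsets.

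For $(X,\Delta;D_1,\ldots,D_s)\in\Ss$, put
\[
\Delta(t):=\Delta+\sum_{j=1}^s t_jD_j,\qquad A_E(t):=A(E,X,\Delta(t)).
\]
Each $A_E$ is an affine function of $t$. On a log resolution of $(X,\Supp(\Delta+\sum D_j))$, let $\Ee$ be the finite set of prime divisors which are exceptional or are strict transforms of components of $\Delta+\sum D_j$. Then
\begin{equation}\label{eq: inequalities}
P(X,\Delta;D_1,\ldots,D_s)=\{t\in\Rr^s_{\ge0}\mid A_E(t)\ge0\text{ for all }E\in\Ee\}.
\end{equation}

\subsection{Tangent cones}

Let $P\subseteq\Rr^s$ be a polyhedron, defined by finitely many affine inequalities $\ell_k\ge0$. Its \emph{tangent cone} at a point $\tau\in P$ is
\[
C_\tau(P):=\{\tau+\lambda(t-\tau)\mid t\in P,\ \lambda\ge0\}.
\]
It is defined by those inequalities $\ell_k\ge0$ for which $\ell_k(\tau)=0$. Hence $C_\tau(P)$ contains $P$ and coincides with $P$ near $\tau$. Moreover, on polyhedra containing $\tau$, the operation $C_\tau$ preserves inclusions and finite intersections.

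\subsection{Birational modifications}

We quote two standard consequences of \cite{BCHM10}.

\begin{theorem}\label{thm: models}
Let $(X,B)$ be an lc pair with $X$ quasi-projective.
\begin{enumerate}
\item \textup{(Dlt modification, \cite[Proposition 3.3.1]{HMX14}.)} There is a projective birational morphism $f\colon Y\to X$ with $Y$ $\Qq$-factorial and klt such that $K_Y+f^{-1}_*B+F=f^*(K_X+B)$, where $F$ is the sum of the exceptional prime divisors.
\item \textup{(Extraction, \cite[Corollary 1.4.3]{BCHM10}.)} If $X$ is klt and $E$ is an exceptional lc place of $(X,B)$, then there is a projective birational morphism $f\colon Y\to X$ with $Y$ normal and $\Qq$-factorial whose only exceptional prime divisor is $E$.
\end{enumerate}
\end{theorem}

If $X$ is also $\Qq$-factorial in (2), then
\begin{equation}\label{eq: fibers}
f^{-1}(f(E))=E.
\end{equation}
Indeed, the exceptional locus of a proper birational morphism onto a normal $\Qq$-factorial variety has pure codimension one, and it is a union of fibers by Zariski's main theorem; see \cite[1.40]{Deb01}.

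\begin{definition}
Let $\Pp$ be the set of finite intersections of LCT-polytopes of tuples in $\Ss$ whose underlying varieties are quasi-projective, $\Qq$-factorial and klt.
\end{definition}

\begin{lemma}\label{lem: reduction}
The LCT-polytope of every $(X,\Delta;D_1,\ldots,D_s)\in\Ss$ belongs to $\Pp$.
\end{lemma}

\begin{proof}
Log canonicity can be checked on a finite affine cover, so we may assume that $X$ is affine. Apply Theorem \ref{thm: models}(1) to $(X,\Delta)$ and put $\Delta_Y:=f_*^{-1}\Delta+F$. Then $\Delta_Y$ has coefficients in $\Ii$, and
\[
P(X,\Delta;D_1,\ldots,D_s)=P(Y,\Delta_Y;f^*D_1,\ldots,f^*D_s).
\]
If $f^*D_j$ has no exceptional component, then its coefficients lie in $\Ii$. Otherwise we replace it by $F$. This does not change the polytope: both $f^*D_j$ and $F$ have a component whose coefficient in $\Delta_Y$ is $1$, so either of them forces $t_j=0$. The resulting tuple on $Y$ lies in $\Ss$.
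\end{proof}

\section{Proof of Theorem \ref{thm: places}}\label{sec: places}

\begin{proof}[Proof of Theorem \ref{thm: places}]
Apply Theorem \ref{thm: HMX} with $I=\{0,1\}$ and $J=\Gamma\setminus\{0\}$, and choose $\delta\in(0,1)$ so that none of the resulting thresholds lies in $[1-\delta,1)$. Let $Y$ be a normal $\Qq$-factorial variety of dimension $n$, let $S$ be a reduced divisor on $Y$, possibly zero, and let $M$ have coefficients in $\Gamma$. Then
\begin{equation}\label{eq: gap}
(Y,S+M')\text{ is lc for some }M'\ge(1-\delta)M\ \Longrightarrow\ (Y,S+M)\text{ is lc}.
\end{equation}
Indeed, the hypothesis shows that $(Y,S)$ is lc and that $\lct(Y,S;M)\ge1-\delta$, whence $\lct(Y,S;M)\ge1$. Taking $Y=X$, $S=0$ and $M=B$ proves (1).

\medskip

For (2), let $E$ be an lc place of $(X,B')$ and let $G$ be an lc place of $(X,B)$ with $c_X(G)\subseteq c_X(E)$. Put $a:=A(E,X,B)$, which is non-negative by (1). If $E$ is a divisor on $X$, let $f\colon Y\to X$ be the identity. Otherwise let $f$ be the extraction of $E$ given by Theorem \ref{thm: models}(2) for $(X,B')$. In both cases \eqref{eq: fibers} holds, so $c_Y(G)\subseteq E$. As $E$ is $\Qq$-Cartier, this means that $\ord_G(E)>0$.

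Let $M$ and $M'$ be the strict transforms of $B$ and $B'$ on $Y$, with the component $E$ deleted if it occurs. Then $M$ has coefficients in $\Gamma$, $M'\ge(1-\delta)M$, and
\begin{align*}
K_Y+E+M'&=f^*(K_X+B'),\\
K_Y+E+M&=f^*(K_X+B)+aE.
\end{align*}
By the first equality $(Y,E+M')$ is lc, so $(Y,E+M)$ is lc by \eqref{eq: gap}. The second equality now gives
\[
0\le A(G,Y,E+M)=A(G,X,B)-a\ord_G(E)=-a\ord_G(E).
\]
Therefore $a=0$.
\end{proof}

\section{Proofs and remarks}\label{sec: proofs}

\subsection{Proof of the main theorem}

We first show that, on a neighborhood of fixed size, tangent cones of members of $\Pp$ agree with members of $\Pp$.

\begin{proposition}\label{prop: cone}
Every $\tau\in\Rr^s_{\ge0}$ has a neighborhood $U$ in $\Rr^s_{\ge0}$ such that, for each $P\in\Pp$ meeting $U$,
\begin{enumerate}
\item $\tau\in P$, and
\item $C_\tau(P)\cap U=P'\cap U$ for some $P'\in\Pp$.
\end{enumerate}
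\end{proposition}

\begin{proof}
The set $\Gamma:=\Ii+\tau_1\Ii+\cdots+\tau_s\Ii$ is a finite sum of DCC sets, so it satisfies the DCC. Let $\delta$ be given by Theorem \ref{thm: places} for $n$ and $\Gamma$, and put
\[
U:=\{t\in\Rr^s\mid t_j\ge(1-\delta)\tau_j\text{ for all }j\}.
\]
This is a convex neighborhood of $\tau$ in $\Rr^s_{\ge0}$.

Both assertions pass to finite intersections. We may thus assume that $P=P(X,\Delta;D_1,\ldots,D_s)$ with $X$ quasi-projective, $\Qq$-factorial and klt. The divisor $\Delta(\tau)$ has coefficients in $\Gamma$, and $\Delta(t)\ge(1-\delta)\Delta(\tau)$ for all $t\in U$. So (1) follows from Theorem \ref{thm: places}(1).

\medskip

For (2), take $\Ee$ as in \eqref{eq: inequalities} and define
\begin{align*}
\Ee_0&:=\{E\in\Ee\mid A_E(\tau)=0\},\\
\Ee_1&:=\{E\in\Ee\mid c_X(E)\supseteq c_X(G)\text{ for some }G\in\Ee_0\}\supseteq\Ee_0,\\
X'&:=X\setminus\bigcup_{E\in\Ee\setminus\Ee_1}c_X(E).
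\end{align*}
By the definition of $\Ee_1$, the nonempty open set $X'$ contains the generic point of $c_X(G)$ for every $G\in\Ee_0$. Hence the members of $\Ee$ whose centers meet $X'$ are exactly those of $\Ee_1$. Let $P'\in\Pp$ be the LCT-polytope of the restriction of our tuple to $X'$. By \eqref{eq: inequalities},
\begin{align*}
P'\cap U&=\{t\in U\mid A_E(t)\ge0\text{ for all }E\in\Ee_1\},\\
C_\tau(P)\cap U&=\{t\in U\mid A_E(t)\ge0\text{ for all }E\in\Ee_0\}.
\end{align*}
In particular, $P'\cap U\subseteq C_\tau(P)\cap U$.

Conversely, let $t\in U\setminus P'$. Moving along the segment from $\tau\in P'$ to $t$, let $u$ be the last point which lies in $P'$. Then $u\in U$, and some $E\in\Ee_1$ satisfies $A_E(u)=0$ and $A_E(t)<0$. So $E$ is an lc place of the lc pair $(X',\Delta(u)|_{X'})$. Since $E\in\Ee_1$, its center on $X'$ contains an lc center of $(X',\Delta(\tau)|_{X'})$. Theorem \ref{thm: places}(2), applied on $X'$, gives $A_E(\tau)=0$, that is, $E\in\Ee_0$. As $A_E(t)<0$, we conclude that $t\notin C_\tau(P)$.
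\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By a \emph{box} we mean a set $K=\prod_{j=1}^s[p_j,q_j]$ with $0\le p_j\le q_j<\infty$.

\medskip

\noindent{\bf Claim.} For every box $K$, the set $\{P\cap K\mid P\in\Pp\}$ satisfies the ACC.

\medskip

The Claim implies the theorem. Indeed, let $c$ be the least positive element of $\Ii$, fix $r>1/c$, and let $P$ be the LCT-polytope of a member of $\Ss$. If $D_j\ne0$, then $t_j\le1/c$ on $P$, and if $D_j=0$, then membership in $P$ does not depend on $t_j\ge0$. So $t\in P$ if and only if $(\min\{t_j,r\})_j\in P$. Thus $P$ is determined by $P\cap[0,r]^s$, and $P\in\Pp$ by Lemma \ref{lem: reduction}.

\medskip

We prove the Claim by induction on $\dim K$, the case of a point being trivial. Suppose that $P_1\cap K\subsetneq P_2\cap K\subsetneq\cdots$ with $P_i\in\Pp$. Pick $x_i\in(P_{i+1}\cap K)\setminus P_i$, let $\tau\in K$ be the limit of a subsequence of $(x_i)$, and let $U$ be given by Proposition \ref{prop: cone}. Some $x_{i_0}$ lies in $U$, so $P_i$ meets $U$ for all $i>i_0$. After discarding finitely many terms, we have for every $i$
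\[
\tau\in P_i\quad\text{and}\quad C_\tau(P_i)\cap U=P_i'\cap U\ \text{ with }P_i'\in\Pp.
\]

Consider the increasing sequence of cones
\[
C_i:=C_\tau(P_i\cap K)=C_\tau(P_i)\cap C_\tau(K).
\]
Choose a cube $Q=\prod_j[\tau_j-\epsilon,\tau_j+\epsilon]$, with $\epsilon>0$ so small that $C_\tau(K)\cap Q=K\cap Q\subseteq U$. Then
\[
C_i\cap\partial Q=P_i'\cap K\cap\partial Q.
\]
The set $K\cap\partial Q$ is a finite union of boxes of the form $K\cap Q\cap\{t_j=\tau_j\pm\epsilon\}$. Each of them has dimension less than $\dim K$, since it lies in a hyperplane which misses the point $\tau\in K$. By the induction hypothesis, applied to the $P_i'$ on each of these boxes, the increasing sequence $C_i\cap\partial Q$ stabilizes. A cone with vertex $\tau$ is determined by its intersection with $\partial Q$, so there is an $N$ with $C_i=C_N$ for all $i\ge N$.

Finally, $C_N$ coincides with $P_N\cap K$ on some neighborhood $V$ of $\tau$. Choose $i\ge N$ with $x_i\in V$. Then
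\[
x_i\in C_{i+1}\cap V=C_N\cap V\subseteq P_N\cap K\subseteq P_i,
\]
contradicting the choice of $x_i$.
\end{proof}

\subsection{Concluding remarks}

One cannot take $P'=P$ in Proposition \ref{prop: cone}. For a point $p\in\mathbb{A}^1$ and positive integers $m$, the polytopes $P(\mathbb{A}^1,0;mp)=[0,1/m]$ do not agree with their tangent cones on any common neighborhood of $0$. Similarly, $B=0$ and $B'=p$ show that the condition on centers in Theorem \ref{thm: places}(2) is needed.

\medskip

The global ACC for linear functions \cite[Theorem 1.3]{HLQ21} has other applications, for instance to Fano spectra. Our argument bypasses that theorem and does not reprove it.

\medskip

The proof of the Claim applies to any family of polyhedra in $\Rr^s_{\ge0}$ which satisfies Proposition \ref{prop: cone}. It may therefore be useful for the variants of Theorem \ref{thm: main} proposed for generalized pairs and $\Rr$-complementary thresholds in \cite[\S5.2]{HLQ21}, and for adjoint foliated structures in \cite[Appendix A]{CHL+24}. We do not address these here.

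\end{document}
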